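# A short proof that Maximum Minimal Blocking Set is fixed-parameter tractable by treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *blocking set* of a graph is a vertex set that meets every maximum independent set. Araújo, Bougeret, Campos and Sau proved that a largest inclusion-wise minimal blocking set can be found in time $2^{O(2^t)}n^{O(1)}$ in $n$-vertex graphs of treewidth $t$. They suggested looking for a simpler algorithm. We prove their theorem, with the same running time, by two short lemmas about a single cut and one induction. The proof uses no logical meta-theorem and no case analysis over node types. With some extra bookkeeping, the algorithm runs in time $2^{O(2^t)}n$.

## 1. Introduction

**Theorem 1** (Araújo, Bougeret, Campos and Sau [1]). *Given a graph $G$ with $n\ge 1$ vertices and treewidth $t$, a minimal blocking set of $G$ of maximum size can be computed in time $2^{O(2^t)}n^{O(1)}$.*

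In particular, one can decide in this time whether $G$ has a minimal blocking set of size at least a given integer $\beta$. This is the problem Maximum Minimal Blocking Set. No tree decomposition is required as input.

### Previous results

The proof in [1] is a dynamic program whose states are six-tuples: a bag, a subset of the bag, three families of subsets of the bag, and a function assigning witnesses of minimality. Separate recurrences for join, introduce and forget nodes are each verified in both directions. In the February 2021 version this takes sixteen lemmas, and the conclusion proposes simplifying the algorithm. I know of no other proof of this running time.

Fixed-parameter tractability also follows from a recent meta-theorem of Gima [7]. It extends Courcelle's theorem with predicates such as "$I$ is a largest set satisfying $\varphi$", and these suffice to express the problem. The meta-theorem is proved by extending the Feferman–Vaught theorem to the new logic. It gives time $g(t)n^2$ for a computable function $g$, and linear time for fixed $t$ when a decomposition is supplied. Its statement does not give the bound $g(t)=2^{O(2^t)}$.

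### What is new

The contribution is the proof of Theorem 1 in Section 3. It rests on two observations.

1. Across any cut of the graph, being a blocking set is a single inclusion between two set families, one determined by each side (Lemma 2).
2. This inclusion lets us prune any list of partial solutions to $2^{O(2^t)}$ members while preserving both blocking and minimality (Lemma 3).

The algorithm does the same thing at every node: it takes unions of the sets kept at the children, then prunes. It stores actual vertex sets, whose properties can be tested directly by computing independence numbers. So it needs no recurrence for blocking or minimality, and these recurrences are where most of the work in [1] lies.

Section 4, which is not needed for Theorem 1, improves the running time to $2^{O(2^t)}n$.

### Credit for ideas

Merging and pruning lists of partial solutions is the method of representative sets [2, 4, 8]. Indexing a partial solution by its own behaviour together with a guess about the other side of the cut appears in Bui-Xuan, Telle and Vatshelle [5]. Our family $K(P)$ is a variant of the $(X,Z)$-blocking sets of [1], whose states also record which boundary traces are blocked and which may witness minimality. We use no result from these papers.

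## 2. Notation and standard facts

Let $G=(V,E)$ have treewidth $t$. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. Let $\alpha(U)$ be the largest size of an independent subset of $U$. We write $U-v$ for $U\setminus\{v\}$.

A set $P$ *blocks* $U$ if it meets every maximum independent set of $G[U]$. Equivalently,
$$\alpha(U\setminus P)<\alpha(U).$$
No set blocks $\emptyset$, and the blocking sets of $G$ are the sets that block $V$.

We call a minimal blocking set of $G$ a *solution*. Solutions exist, because $V$ is a blocking set. Supersets of blocking sets are blocking, so a blocking set $B$ is a solution if and only if no set $B-v$ with $v\in B$ is blocking.

Recall that a tree decomposition of width $t$ assigns a *bag* of at most $t+1$ vertices to each node of a tree. Adjacent vertices share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. We use two standard facts, both also used in [1].

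* **(F1)** A tree decomposition of width $t$ can be computed in time $2^{O(t^3)}n$ [3]. By removing redundant bags and then duplicating bags, we may take it to be rooted, with $O(n)$ nodes and at most two children per node.
* **(F2)** Given this decomposition, $\alpha(U)$ can be computed in time $2^{O(t)}n^{O(1)}$ for any $U\subseteq V$ [6, Section 7.3]. Hence we can test in this time whether a given set blocks $U$.

## 3. Proof of Theorem 1

### Blocking across a cut

Fix $A\subseteq V$. For $P\subseteq A$ and $Q\subseteq V\setminus A$, define two families of subsets of $N(A)$:
$$
\begin{aligned}
K(P)&=\{\,Z\subseteq N(A) : P \text{ blocks } A\setminus N(Z)\,\},\\
D(Q)&=\{\,I\cap N(A) : I \text{ is a maximum independent set of } G \text{ with } I\cap Q=\emptyset\,\}.
\end{aligned}
$$
Informally, $K(P)$ lists the boundary traces that $P$ kills, and $D(Q)$ lists those that $Q$ leaves for $P$ to kill.

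**Lemma 2.** *$P\cup Q$ is a blocking set of $G$ if and only if $D(Q)\subseteq K(P)$.*

*Proof.* Group the maximum independent sets of $G$ according to their part outside $A$. Consider one group, with outside part $J$, and put $Z=J\cap N(A)$.

For $M\subseteq A$, the set $J\cup M$ is independent if and only if $M$ is an independent subset of $A\setminus N(Z)$. At least one such set $J\cup M$ is maximum in $G$. So the group consists exactly of the sets $J\cup M$ in which $M$ is a maximum independent set of $G[A\setminus N(Z)]$.

Therefore $P\cup Q$ meets every member of the group if and only if $Q\cap J\ne\emptyset$ or $Z\in K(P)$. The groups with $Q\cap J=\emptyset$ give exactly the sets $Z\in D(Q)$, and the lemma follows. ∎

### Pruning a list

Put $m=4^{2^{t+1}}$.

**Lemma 3.** *Suppose $|N(A)|\le t+1$, and let $\mathcal F$ be a list of subsets of $A$. In time $|\mathcal F|\cdot 2^{O(2^t)}n^{O(1)}$ we can compute a sublist $\operatorname{prune}_A(\mathcal F)$ with at most $m$ members and the following property.*

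*If $P\in\mathcal F$, $Q\subseteq V\setminus A$ and $P\cup Q$ is a solution, then there is $P'\in\operatorname{prune}_A(\mathcal F)$ such that $|P'|\ge|P|$ and $P'\cup Q$ is a solution.*

*Proof.* Let $\mathcal K$ and $\mathcal D$ be families of subsets of $N(A)$. Say that $P$ *fits* the pair $(\mathcal K,\mathcal D)$ if
$$
K(P)=\mathcal K\qquad\text{and}\qquad \mathcal D\not\subseteq K(P-v)\ \text{ for every } v\in P .
$$
For each pair, keep one largest member of $\mathcal F$ that fits it, if there is one. The sets kept form $\operatorname{prune}_A(\mathcal F)$.

There are at most $\bigl(2^{2^{t+1}}\bigr)^2=m$ pairs. Checking whether a set fits a pair takes at most $(n+1)2^{t+1}$ blocking tests. With (F2), this gives the bounds on size and time.

Now apply Lemma 2 to $P\cup Q$ and to each set obtained from it by deleting one vertex. It shows that $P\cup Q$ is a solution if and only if

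* (a) $D(Q)\subseteq K(P)$,
* (b) $D(Q-v)\not\subseteq K(P)$ for every $v\in Q$, and
* (c) $D(Q)\not\subseteq K(P-v)$ for every $v\in P$.

Suppose these conditions hold and $P\in\mathcal F$. By (c), $P$ fits the pair $(K(P),D(Q))$. So some $P'$ with $|P'|\ge|P|$ was kept for this pair. Since $K(P')=K(P)$, conditions (a) and (b) hold with $P'$ in place of $P$. So does (c), because $P'$ fits the pair. Hence $P'\cup Q$ is a solution. ∎

### The algorithm

Take the decomposition from (F1). The *top node* of a vertex is the node closest to the root whose bag contains it. For a node $x$, define:

* $W_x$, the set of vertices whose top node is $x$;
* $A_x$, the set of vertices whose top node lies in the subtree rooted at $x$.

Then $|W_x|\le t+1$, and $A_r=V$ at the root $r$. If $x$ has children $y_1,\dots,y_d$, where $0\le d\le 2$, then $A_x$ is the disjoint union of $W_x,A_{y_1},\dots,A_{y_d}$.

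Moreover, $N(A_x)$ is contained in the bag of $x$, so $|N(A_x)|\le t+1$. To see this, let $v\notin A_x$ be adjacent to $u\in A_x$. A bag containing both lies in the subtree rooted at $x$, as all bags containing $u$ do. The top node of $v$ lies outside this subtree. By connectivity, $v$ is in the bag of $x$.

The whole algorithm is as follows.

> From the leaves to the root, compute
> $$\mathcal F_x=\{\,S\cup P_1\cup\dots\cup P_d : S\subseteq W_x,\ P_i\in\mathcal R_{y_i}\,\},\qquad \mathcal R_x=\operatorname{prune}_{A_x}(\mathcal F_x).$$
> Output a largest member of $\mathcal R_r$ that is a solution.

At a leaf, $\mathcal F_x$ is simply the list of all subsets of $W_x$.

**Correctness.** We prove the following claim for every node $x$, by induction from the leaves.

> Every solution $B$ can be changed, inside $A_x$ only, into a solution $B'$ with $|B'|\ge|B|$ and $B'\cap A_x\in\mathcal R_x$.

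Starting from $B$, apply the claim to each child of $x$ in turn. The sets $A_{y_i}$ are disjoint subsets of $A_x$, so a later change does not disturb an earlier one. We obtain a solution $C$ with $|C|\ge|B|$ that agrees with $B$ outside $A_x$ and has $C\cap A_{y_i}\in\mathcal R_{y_i}$ for every $i$. Thus $C\cap A_x\in\mathcal F_x$. Lemma 3, applied to $P=C\cap A_x$ and $Q=C\setminus A_x$, gives the required solution $B'=P'\cup Q$.

At the root, the claim shows that $\mathcal R_r$ contains a solution of maximum size. So the output is correct.

**Running time.** Each list $\mathcal F_x$ has at most $2^{t+1}m^2=2^{O(2^t)}$ members. By Lemma 3, each of the $O(n)$ nodes takes time $2^{O(2^t)}n^{O(1)}$. The last step takes at most $m(n+1)$ blocking tests. Since $t^3=O(2^t)$, computing the decomposition also fits within the bound. This proves Theorem 1. ∎

**Remark.** One could instead classify the sets $P$ by $K(P)$ together with the whole collection $\{K(P-v):v\in P\}$. The direct bound on the number of such classes is triple exponential in $t$. Lemma 3 saves an exponential because a given $Q$ tests this collection against only one family, $D(Q)$. The algorithm tries every possible value of that family and never computes $D(Q)$ itself.

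## 4. A linear-time implementation

This section is an optional strengthening. We use the usual unit-cost RAM model.

**Theorem 4.** *A minimal blocking set of maximum size can be computed in time $2^{O(2^t)}n$.*

*Proof.* We run the same algorithm, but reuse independence numbers instead of recomputing them. For $P\subseteq A_x$, define the table
$$
a_x^P(Z)=\alpha\bigl(A_x\setminus(P\cup N(Z))\bigr),\qquad Z\subseteq N(A_x).
$$
For the cut at $A_x$ we then have $K(P)=\{Z: a_x^P(Z)<a_x^\emptyset(Z)\}$.

Write $P=S\cup P_1\cup\dots\cup P_d$ with $S\subseteq W_x$ and $P_i\subseteq A_{y_i}$. Vertices in different sets $A_{y_i}$ share no bag, so they are nonadjacent. Splitting an independent set according to its part $Y$ in $W_x$ gives
$$
a_x^P(Z)=\max_Y\Bigl(|Y|+\sum_{i=1}^d a_{y_i}^{P_i}\bigl((Y\cup Z)\cap N(A_{y_i})\bigr)\Bigr),\tag{$*$}
$$
where $Y$ ranges over the independent subsets of $W_x\setminus(S\cup N(Z))$. We first use $(*)$ to compute all tables $a_x^\emptyset$.

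In place of a listed set $P$, store a record consisting of:

* its size;
* the set $S$ and pointers to the records of $P_1,\dots,P_d$;
* the table $a_x^P$;
* the set of distinct tables $a_x^{P-v}$ for $v\in P$.

Each entry of $a_x^{P-v}-a_x^P$ is $0$ or $1$, so the last item contains at most $2^{2^{t+1}}$ tables. Deleting a vertex from $P$ changes exactly one of $S,P_1,\dots,P_d$. Hence $(*)$ produces the record of $P$ from $S$ and the records of the $P_i$, using $2^{O(2^t)}$ arithmetic operations and adjacency tests.

The record determines $|P|$, $K(P)$ and $\{K(P-v):v\in P\}$, which is all that pruning needs. It also suffices for the last step: at the root, $P$ is a solution exactly when $K(P)=\{\emptyset\}$ and $K(P-v)$ is empty for every $v\in P$. The output set is recovered by following pointers.

It remains to provide the adjacency tests and the sets $N(A_x)$. Since $G$ has at most $tn$ edges, we can list, for every vertex, its neighbours in the bag of its top node in total time $(t+1)^{O(1)}n$. Both ends of an edge lie in the bag of the lower of their two top nodes, so these lists answer adjacency queries in time $O(t+1)$. Finally, $N(A_x)$ consists of those vertices in the bag of $x$, outside $W_x$, that have a neighbour in $W_x$ or belong to some $N(A_{y_i})$.

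Each of the $O(n)$ nodes therefore takes time $2^{O(2^t)}$. Together with (F1), this proves the theorem. ∎

## References

[1] J. Araújo, M. Bougeret, V. A. Campos and I. Sau. Parameterized complexity of computing maximum minimal blocking and hitting sets. *Algorithmica* 85(2):444–491, 2023. arXiv:2102.03404.

[2] B. Bergougnoux and M. M. Kanté. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. arXiv:1805.11275.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM Journal on Computing* 25(6):1305–1317, 1996.

[4] H. L. Bodlaender, M. Cygan, S. Kratsch and J. Nederlof. Solving weighted and counting variants of connectivity problems parameterized by treewidth deterministically in single exponential time. arXiv:1211.1505.

[5] B.-M. Bui-Xuan, J. A. Telle and M. Vatshelle. Fast FPT algorithms for vertex subset and vertex partitioning problems using neighborhood unions. arXiv:0903.4796.

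[6] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[7] T. Gima. Extending Courcelle's theorem with optimality predicates. arXiv:2608.20175, 2026.

[8] F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh. Efficient computation of representative sets with applications in parameterized and exact algorithms. arXiv:1304.4626.
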